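\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,enumerate}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\g}{\mathfrak g}
\newcommand{\tg}{\tilde{\mathfrak g}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bo}{\boldsymbol\omega}
\newcommand{\bv}{\boldsymbol\varpi}
\newcommand{\bp}{\boldsymbol\pi}
\newcommand{\bg}{\boldsymbol\gamma}
\newcommand{\J}{\mathscr J}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\qch}{\operatorname{qch}}
\newcommand{\postponed}{\hfill$\diamond$}

\begin{document}

\title[Non-Minimality of Irregular Coherent Affinizations]
{A Short Proof of the Non-Minimality of\\ Irregular Coherent Preminimal Affinizations}
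\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Moura and Pereira proved that certain coherent preminimal affinizations of order two
are strictly larger than their incoherent counterparts, in type $D$ and for some
highest weights in type $E$. We give a short proof based on general properties of
qcharacters and the tableau formula in type $A$. The proof does not distinguish
between types $D$ and $E$. It therefore removes the restrictions in type $E$, as they
conjectured could be done.
\end{abstract}

\maketitle

\section{Introduction}

Chari \cite{cha:min} introduced minimal affinizations as substitutes for evaluation
modules outside type $A$. For $\g$ of type $D$ or $E$, Chari and Pressley
\cite{cp:sl} classified them unless the highest weight $\lambda$ is irregular, meaning
that it vanishes at the trivalent node and its support meets all three legs of the
diagram. In the irregular case of type $D_4$ they found two families of candidates,
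now called coherent and incoherent, which they expected to be equivalent \cite{cp:irr}.
Moura and Pereira \cite[Theorem 2.4.4]{mp} showed that the coherent modules are in fact
strictly larger. Their theorem covers type $D$ and part of type $E$, and the remaining
cases are \cite[Conjecture 2.4.2]{mp}. Here we prove the theorem and the conjecture
by a single argument.

The idea is as follows. Each Drinfeld polynomial in question has three factors, one on
each leg. Let $\nu$ be obtained from $\lambda$ by subtracting, once each, the simple
roots of the smallest connected subdiagram that meets the support on every leg. At a
weight which is not below $\nu$, one of the three factors decouples, and the comparison
reduces to the simplicity of one tensor product. At the weight $\nu$, both modules are
compared with a tensor product of three Kirillov--Reshetikhin (KR) modules, from which
two families of $\ell$-weights have to be discarded. The sizes of these families are the
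same for the two modules. The families overlap in the coherent case and are disjoint in
the incoherent case, and this produces the strict inequality.

The proof in \cite{mp} computes $U_q(\g)$-multiplicities exactly. It uses graded limits,
partition function formulas, an inspection of root systems, and the irreducibility
criteria of \cite{cha:braid,mp:A}. None of these is needed here, because one-sided
bounds on weight spaces suffice. No result of \cite{mp} is assumed, but several of its
ideas are retained: the weight $\nu$, the separation of weights according to whether they
lie below $\nu$, the indexing of $\ell$-weights by triples of subdiagrams
(Lemma \ref{l:triples}), and the search for dominant $\ell$-weights among them, which is
shortened in Lemma \ref{l:coh}. The proof of Proposition \ref{p:simple} adapts the
right-negativity argument of Frenkel and Mukhin \cite{fm} and the truncation by a height
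function of Hernandez and Leclerc \cite{hl}. Tracing an $\ell$-weight back to the highest
one, a step at a time, is a technique found in \cite{her,my}.

Section \ref{s:main} states the theorem and the two inequalities from which it follows.
Section \ref{s:back} lists the general facts that are used, and Section \ref{s:proofs}
contains the proofs.

\section{The Main Results}\label{s:main}

Statements ending with $\diamond$ are proved in Section \ref{s:proofs}.

\subsection{Quantum Algebras and Their Modules}

Let $\g$ be a simply laced simple Lie algebra with Dynkin diagram $I$, weight lattice
$P$, dominant weights $P^+$, simple roots $\alpha_i$ and coroots $h_i$. We write $[i,j]$
for the path from $i$ to $j$, $d(i,j)$ for its number of edges, and
$(i,j]=[i,j]\setminus\{i\}$. For $J\subseteq I$ and $\lambda\in P$, put
\[
 Q_J^+=\sum_{j\in J}\Z_{\ge0}\,\alpha_j,\qquad \vartheta_J=\sum_{j\in J}\alpha_j,\qquad
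 \supp(\lambda)=\{i:\lambda(h_i)\neq0\}.
\]
As usual, $\mu\le\lambda$ means $\lambda-\mu\in Q_I^+$.

The quantum loop algebra $U_q(\tg)\supset U_q(\g)$, with Drinfeld generators
$x^\pm_{i,s}$, is taken over an algebraic closure $\mathbb F$ of $\mathbb C(q)$. Since
$\mathbb F\cong\mathbb C$ as fields, results proved for a transcendental complex $q$ apply.
Modules are finite-dimensional and of type 1. The simple module with Drinfeld polynomial
$\bp=(\bp_i(u))_{i\in I}$ is denoted by $V_q(\bp)$ and its highest weight by $\wt(\bp)$.
The support of $\bp$ is that of $\wt(\bp)$, and $\bp_J$ is the restriction of $\bp$ to
$J\subseteq I$. Let $Y_{i,r}$, $r\in\Z$, be the Drinfeld polynomial with entry $1-q^ru$ at
the node $i$ and $1$ elsewhere. We call $r$ its index.

A \emph{shift} replaces $\bp(u)$ by $\bp(cu)$, with $c\in\mathbb F^\times$. The
\emph{inversion} replaces every $Y_{i,r}$ by $Y_{i,-r}$. It is well known that
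\begin{equation}\label{e:sym}
 \text{shifts and the inversion do not change the character $\ch V_q(\bp)$.}
\end{equation}
Indeed, a shift is the pull-back by an automorphism fixing $U_q(\g)$. Up to a shift, the
inversion is the pull-back by the Cartan involution followed by dualization, and each of
these two operations negates all weights. See \cite[Section 1]{cha:min}.

\subsection{Minimal Affinizations}

Let $m_\mu(V)$ be the multiplicity in $V$ of the simple $U_q(\g)$-module $V_q(\mu)$. The
modules $V_q(\bp)$ with $\wt(\bp)=\lambda$ are affinizations of $V_q(\lambda)$, and two of
them are equivalent if they have the same character. Chari's partial order on the
equivalence classes is defined by declaring $V\le V'$ if, whenever $m_\mu(V)>m_\mu(V')$,
there is $\mu'>\mu$ with $m_{\mu'}(V)<m_{\mu'}(V')$. Its minimal elements are the minimal
affinizations.

We call $Y_{i_1,r_1}\cdots Y_{i_N,r_N}$ a \emph{chain ascending from $a$ to $b$} if the
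nodes $i_1,\dots,i_N$ occur in this order along $[a,b]$, repetitions being allowed, and
\[
 r_{p+1}=r_p+2+d(i_p,i_{p+1})\qquad(1\le p<N).
\]
The classification in type $A$ \cite[Theorem 3.1]{cp:sl} says that $V_q(\bp)$ is minimal
exactly when a shift of $\bp$ is a chain ascending from one end of the diagram to the
other. On a given path, a chain is determined up to a shift by its weight and its
direction, and the inversion reverses the direction.

\subsection{Coherent and Incoherent Affinizations}

Let $\g$ be of type $D$ or $E$, with trivalent node $i_*$ and set of extremal nodes
$\partial I=\{k,l,m\}$. The sets $(i_*,a]$, $a\in\partial I$, are the \emph{legs}. Let $I_a$
be the path joining the two extremal nodes other than $a$. In the terminology of
\cite{mp}, $\bp$ is \emph{preminimal} if $V_q(\bp_{[i_*,a]})$ is minimal for all
$a\in\partial I$, and it is \emph{$a$-minimal} if $V_q(\bp_{I_a})$ is minimal. Its
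\emph{order} is the number of $a\in\partial I$ for which it is $a$-minimal.

Suppose that $\bp$ is preminimal of order 2 and not $k$-minimal, and that
$\lambda=\wt(\bp)$ satisfies
\begin{equation}\label{e:hyp}
 i_*\notin\supp(\lambda),\qquad \#\big(\supp(\lambda)\cap[i_*,k]\big)=1 .
\end{equation}
Then $\supp(\lambda)$ meets every leg, since otherwise preminimality would make $\bp$
$k$-minimal. So $\bp_{[k,l]}$ and $\bp_{[k,m]}$ are shifts of chains with well-defined
directions. One calls $\bp$ \emph{coherent} if both ascend towards $k$ or both ascend away
from $k$, and \emph{incoherent} otherwise.

\begin{thm}\label{t:main}
Let $\g$ be of type $D$ or $E$. Let $\bo$ be coherent, preminimal of order 2 and not
$k$-minimal, and suppose that $\lambda=\wt(\bo)$ satisfies \eqref{e:hyp}. Then
\[
 V_q(\bo)>V_q(\bv)
\]
for every $\bv$ of weight $\lambda$ which is incoherent, preminimal of order 2 and not
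$k$-minimal. Moreover, $V_q(\bo)$ is not a minimal affinization.\postponed
\end{thm}

This is \cite[Theorem 2.4.4]{mp} without its additional hypotheses (i)--(iii).

We now fix notation for the proof. Let $a_\lambda$ be the node of
$\supp(\lambda)\cap(i_*,a]$ nearest to $i_*$, and put
\[
 I^\lambda=\bigcup_{a\in\partial I}[i_*,a_\lambda],\qquad \nu=\lambda-\vartheta_{I^\lambda}.
\]
Let $\bp\in\{\bo,\bv\}$. After a shift, $\bp$ is a monomial in the $Y_{i,r}$. Factor it as
$\bp=\bp^k\bp^l\bp^m$, with $\bp^a$ supported on the leg $(i_*,a]$, and put
\[
 W(\bp)=V_q(\bp^k)\otimes V_q(\bp^l)\otimes V_q(\bp^m).
\]
Let $r_a$ and $t_a$ be the smallest and the largest index in $\bp^a$. They depend on $\bp$,
which will be clear from the context. We say that $\bp$ has the \emph{link} $a\to b$ if
$\bp^a\bp^b$ is a chain ascending from $a$ to $b$. In that case the last factor of $\bp^a$ is
$Y_{a_\lambda,t_a}$, the first factor of $\bp^b$ is $Y_{b_\lambda,r_b}$, and
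\begin{equation}\label{e:link}
 r_b=t_a+2+d(a_\lambda,b_\lambda).
\end{equation}
Applying the inversion if necessary, we may assume by \eqref{e:sym} that
\begin{equation}\label{e:normal}
 \bo \text{ has the links } k\to l,\ k\to m,\qquad
 \bv \text{ has the links } k\to l,\ m\to k .
\end{equation}
These links and \eqref{e:hyp} are the only properties of $\bo$ and $\bv$ used below.

\begin{prop}\label{p:dims}
In this notation:
\begin{enumerate}[(a)]
\item $\dim V_q(\bv)_\mu\le\dim V_q(\bo)_\mu$ for all $\mu\in P$ with $\mu\not\le\nu$;
\item $\dim V_q(\bv)_\nu<\dim V_q(\bo)_\nu$.\postponed
\end{enumerate}
\end{prop}

\section{Technical Background}\label{s:back}

In this section $\bp$ is any monomial in the $Y_{i,r}$, and $\lambda=\wt(\bp)$.

\subsection{qCharacters}

The qcharacter of a module $V$ is $\qch V=\sum_{\bg}\dim(V_{\bg})\,\bg$, where the $V_{\bg}$ are
the $\ell$-weight spaces. An $\ell$-weight is dominant if it has no negative exponents. Put
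\[
 A_{i,r}=Y_{i,r-1}Y_{i,r+1}\prod_{j:\,d(i,j)=1}Y_{j,r}^{-1}.
\]
These elements are multiplicatively independent, and $A_{i,r}$ has weight $\alpha_i$. We use
the following facts.
\begin{enumerate}[(Q1)]
\item The map $\qch$ is additive on exact sequences and multiplicative on tensor products
\cite{fr}. The module $V_q(\bp\bp')$ is a composition factor of $V_q(\bp)\otimes V_q(\bp')$,
with multiplicity one.
\item Every $\ell$-weight of $V_q(\bp)$ is $\bp$ times a product of elements $A_{i,r}^{-1}$
\cite[Theorem 4.1 and Section 6]{fm}.
\item In $V=V_q(\bp)$ one has $x^-_{i,s}V_{\bg}\subseteq\bigoplus_{r}V_{\bg A_{i,r}^{-1}}$
\cite[Proposition 3.8]{my}; see also \cite{you}.
\end{enumerate}
Let $\bg$ be an $\ell$-weight of $V_q(\bp)$, or of a tensor product of simple modules whose
highest monomials multiply to $\bp$. Then $\bg\bp^{-1}$ is a product of factors
$A_{i,r}^{-1}$ in a unique way. We say that $\bg$ \emph{contains} these factors and
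\emph{involves} their nodes.

\subsection{Restriction to Subdiagrams}

Let $J\subseteq I$. The weight spaces of $V_q(\bp)$ with weights in $\lambda-Q_J^+$ form the
$U_q(\tg_J)$-submodule generated by the highest weight vector. This submodule is simple
\cite[Lemma 2.3]{cp:sl}, also when $J$ is disconnected: for weight reasons, a vector in it
killed by all $x^+_{j,s}$ with $j\in J$ is killed by all $x^+_{i,s}$. Hence, as polynomials in
the $A_{j,r}^{-1}$,
\begin{equation}\label{e:res}
 \sum_{\bg\text{ involving only nodes of }J}\dim(V_q(\bp)_{\bg})\ \bg\bp^{-1}
 \ =\ \prod_{C}\bp_C^{-1}\qch V_q(\bp_C),
\end{equation}
where $C$ runs over the connected components of $J$.

\begin{lem}\label{l:res}
Let $V=V_q(\bp)$ and $J\subseteq I$.
\begin{enumerate}[(a)]
\item If $J$ is the set of nodes involved in an $\ell$-weight of $V$, then every component of
$J$ meets $\supp(\lambda)$.
\item If $\bp=\bp'\bp''$ and no component of $J$ meets the supports of both $\bp'$ and $\bp''$,
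then $\dim V_\mu=\dim(V_q(\bp')\otimes V_q(\bp''))_\mu$ for all $\mu\in\lambda-Q_J^+$.
\item Suppose that $J'\subseteq J$ are nonempty and connected, and that
$\supp(\lambda)\cap J\subseteq J'$. Then
$\dim V_{\lambda-\vartheta_J}=\dim V_{\lambda-\vartheta_{J'}}$, and every $\ell$-weight of
$V_{\lambda-\vartheta_J}$ is an $\ell$-weight of $V_{\lambda-\vartheta_{J'}}$ times factors
$A_{j,r}^{-1}$ with $j\in J\setminus J'$.
\end{enumerate}
\end{lem}

\begin{proof}
Parts (a) and (b) follow from \eqref{e:res}, because the factor indexed by $C$ equals $1$
when $C$ misses the support. For (c), suppose $J\neq J'$ and let $j\in J$ be farthest from
$J'$. It has exactly one neighbor in $J$, and $\lambda(h_j)=0$. So $\mu=\lambda-\vartheta_J$
satisfies $\mu(h_j)=-1$, and $x^-_{j,0}:V_{\mu+\alpha_j}\to V_\mu$ is bijective by the
representation theory of $U_q(\mathfrak{sl}_2)$. Now apply (Q3) and induct on $\#J$.
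\end{proof}

\subsection{Chains in Type $A$}

Let $\g$ be of type $A_n$ and let $\bp$ be a chain ascending from $n$ to $1$, with last factor
$Y_{1,t}$. Consider the Young diagram whose row $x$ has length $\sum_{i\ge x}\lambda(h_i)$, and
let $N$ be the length of its first row. The module $V_q(\bp)$ is an evaluation module, and its
qcharacter is given by the classical tableau formula \cite[Lemma 4.7]{fm:gl}. In our notation
it reads
\begin{equation}\label{e:tab}
 \qch V_q(\bp)=\bp\ \sum_T\ \prod_{(x,y)}\ \prod_{i=x}^{T(x,y)-1}A^{-1}_{i,\;t+i-2(N-y)-2(x-1)} .
\end{equation}
Here $T$ runs over the semistandard tableaux of this shape with entries in $\{1,\dots,n+1\}$,
and $(x,y)$ is the box in row $x$ and column $y$. For general $\g$ this has the following
consequences.

\begin{lem}\label{l:A}
Let $H$ be a path in $I$ with an end $b$. Suppose that $\bp_H$ is a chain ascending towards
$b$, with last factor $Y_{b,t}$.
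\begin{enumerate}[(a)]
\item If an $\ell$-weight of $V_q(\bp)$ involves $b$ and involves only nodes of $H$, then it
contains $A^{-1}_{b,t+1}$.
\item If $\supp(\lambda)\cap H=\{b\}$, then $V_q(\bp)_{\lambda-\vartheta_H}$ is one-dimensional,
with $\ell$-weight $\bp\prod_{i\in H}A^{-1}_{i,\,t+1+d(b,i)}$.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{e:res} we may use \eqref{e:tab} with $b=1$ and $n=\#H$. The term of $T$ involves the
node $1$ only if some entry of the first row exceeds $1$. Then $T(1,N)>1$, and this box
contributes $A^{-1}_{1,t+1}$. In (b) the diagram is a single row, and the only tableau of the
required weight is $(1,\dots,1,n+1)$.
\end{proof}

\section{Proofs}\label{s:proofs}

We return to the setting of \eqref{e:normal}.

\subsection{A Simple Tensor Product}

\begin{prop}\label{p:simple}
The module $V_q(\bo^l)\otimes V_q(\bo^m)$ is simple.
\end{prop}

\begin{proof}
The claim is equivalent to $\ch V_q(\bo^l\bo^m)=\ch V_q(\bo^l)\ch V_q(\bo^m)$. By \eqref{e:sym}
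we may therefore assume, in this proof only, that the links are $l\to k$ and $m\to k$. Then
\eqref{e:link} gives $t_l+d(l_\lambda,i_*)=t_m+d(m_\lambda,i_*)$, and after a shift this number
is $0$. Put $\xi_i=-d(i,i_*)$. Then $t_a=\xi_{a_\lambda}$ for $a=l,m$, and every factor $Y_{i,r}$
of $\bo^l\bo^m$ satisfies $r\le\xi_i$.

Let $\bg$ be a dominant $\ell$-weight of the tensor product. We first show that
\begin{equation}\label{e:trunc}
 \bg\text{ contains no $A_{i,r}^{-1}$ with $r\ge\xi_i$.}
\end{equation}
Otherwise, choose such a factor with $r$ maximal. It contributes $Y_{i,r+1}^{-1}$. This cannot
cancel against $\bo^l\bo^m$, since $r+1>\xi_i$. So $\bg$ contains $A^{-1}_{j,r+1}$ for some
neighbor $j$ of $i$. But $r+1\ge\xi_i+1\ge\xi_j$, which contradicts the maximality of $r$.

Write $\bg=\bg^l\bg^m$, with $\bg^a$ an $\ell$-weight of $V_q(\bo^a)$. We claim that $\bg^a$
involves only nodes of $(a_\lambda,a]$. The module $V_q(\bo^a)$ is generated from its highest
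weight vector by the $x^-_{i,s}$. So, by (Q3), there is a sequence of its $\ell$-weights
leading from $\bo^a$ to $\bg^a$ in which each step is multiplication by some $A_{i,r}^{-1}$.
Suppose that some step has $i\notin(a_\lambda,a]$, and let $\bg'$ be the result of the first such
step. Apart from $a_\lambda$, no node outside $(a_\lambda,a]$ is adjacent to $(a_\lambda,a]$ or lies
in the support of $\bo^a$. Hence $i=a_\lambda$ by Lemma \ref{l:res}(a). By Lemma \ref{l:A}(a) with
$H=[a_\lambda,a]$, the $\ell$-weight $\bg'$ contains $A^{-1}_{a_\lambda,t_a+1}$. Then so does $\bg$,
contrary to \eqref{e:trunc}. This proves the claim.

Thus $\bg$ involves only nodes of $J=(l_\lambda,l]\cup(m_\lambda,m]$. By Lemma \ref{l:res}(b), the
tensor product and its composition factor $V_q(\bo^l\bo^m)$ have the same dimension in the weight
of $\bg$. So $\bg$ is not the highest $\ell$-weight of any other composition factor. Since $\bg$
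was an arbitrary dominant $\ell$-weight, there is no other composition factor.
\end{proof}

\subsection{The Weights Not Below $\nu$}

\begin{proof}[Proof of Proposition \ref{p:dims}(a)]
We may assume $\mu\le\lambda$. Since $\mu\not\le\nu$, there are $a\in\partial I$ and
$j\in[i_*,a_\lambda]$ with $\mu\in\lambda-Q^+_{I\setminus\{j\}}$. Write $\partial I=\{a,b,c\}$, and let
$\bp\in\{\bo,\bv\}$. No component of $I\setminus\{j\}$ meets the supports of both $\bp^a$ and
$\bp^b\bp^c$, so Lemma \ref{l:res}(b) gives
\[
 \dim V_q(\bp)_\mu=\dim\big(V_q(\bp^a)\otimes V_q(\bp^b\bp^c)\big)_\mu .
\]
By \eqref{e:sym}, two chains of the same weight on the same path give modules with the same
character. Hence $\ch W(\bo)=\ch W(\bv)$, and for $a\ne k$ the right-hand side above is the same for
$\bo$ and $\bv$. For $a=k$, Proposition \ref{p:simple} gives
\begin{equation}\label{e:full}
 \dim V_q(\bo)_\mu=\dim W(\bo)_\mu\qquad
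 \big(\mu\in\lambda-Q^+_{I\setminus\{j\}},\ j\in[i_*,k_\lambda]\big),
\end{equation}
while $\dim W(\bo)_\mu=\dim W(\bv)_\mu\ge\dim V_q(\bv)_\mu$ by (Q1).
\end{proof}

\subsection{Tensor Products of Three KR Modules}\label{ss:KR}

By \eqref{e:res}, it suffices to prove Proposition \ref{p:dims}(b) after restriction to
$I^\lambda$. This restriction preserves \eqref{e:hyp} and \eqref{e:normal}. So, until the end of
Section \ref{ss:nu}, we assume $I=I^\lambda$. Then $a_\lambda=a$, $\nu=\lambda-\vartheta_I$, and
$\bp^a=Y_{a,r_a}Y_{a,r_a+2}\cdots Y_{a,t_a}$ for $\bp\in\{\bo,\bv\}$.

Let $\J$ be the set of triples $\mathbf J=(J_k,J_l,J_m)$ of pairwise disjoint subsets of $I$ such
that each $J_a$ is either empty, or connected and contains $a$. Put
\[
 \bp^a(J_a)=\bp^a\prod_{i\in J_a}A^{-1}_{i,\,t_a+1+d(a,i)},\qquad
 \bp(\mathbf J)=\prod_{a\in\partial I}\bp^a(J_a).
\]

\begin{lem}\label{l:triples}
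Counted with multiplicity, the $\ell$-weights of $W(\bp)$ of weight $\ge\nu$ are the
$\bp(\mathbf J)$ with $\mathbf J\in\J$. The factor $\bp^a(J_a)$ comes from $V_q(\bp^a)$.
\end{lem}

\begin{proof}
Consider the weight space of $V_q(\bp^a)$ of weight $\wt(\bp^a)-\vartheta_J$, where
$\emptyset\neq J\subseteq I$. By Lemma \ref{l:res}(a), it vanishes unless $J$ is connected and
contains $a$. In that case, apply Lemma \ref{l:res}(c) with $J'=[a,i]$ for each $i\in J$. By
Lemma \ref{l:A}(b), the space is one-dimensional and its $\ell$-weight contains
$A^{-1}_{i,\,t_a+1+d(a,i)}$. So this $\ell$-weight is $\bp^a(J)$, and the lemma follows from (Q1).
\end{proof}

Call an $\ell$-weight of $W(\bp)$ \emph{bad} if it contains $A^{-1}_{b,r_b-1}$ for one of the two
links $a\to b$ of $\bp$ listed in \eqref{e:normal}. For each of these links,
\begin{equation}\label{e:bad}
 \bp(\mathbf J)\text{ contains }A^{-1}_{b,r_b-1}\quad\Longleftrightarrow\quad b\in J_a .
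\end{equation}
Indeed, if $b\in J_x$, then the factor of $\bp(\mathbf J)$ at the node $b$ has index
$t_x+1+d(x,b)$. For $x=a$ this is $r_b-1$ by \eqref{e:link}, and for $x=b$ it is larger. For the third
extremal node $x=c$, it differs from $r_b-1$ by $s_c-s_a$, where $s_x=t_x+d(x,i_*)$. A link $x\to y$
forces $s_x<s_y$. Thus $s_k<s_l,s_m$ for $\bo$ and $s_m<s_k<s_l$ for $\bv$, so $s_c\ne s_a$ in
every case.

\subsection{The Weight $\nu$}\label{ss:nu}

\begin{lem}\label{l:inc}
No $\ell$-weight of $V_q(\bv)_\nu$ is bad.
\end{lem}

\begin{proof}
Suppose that such an $\ell$-weight contains $A^{-1}_{b,r_b-1}$, where $a\to b$ is a link of $\bv$, and
let $c$ be the third extremal node. By (Q1), it is an $\ell$-weight of
$V_q(\bv^a\bv^b)\otimes V_q(\bv^c)$. So, by Lemma \ref{l:triples}, it can be written as
$\bv(\mathbf J)$ in such a way that $\bv^a(J_a)\bv^b(J_b)$ is an $\ell$-weight of $V_q(\bv^a\bv^b)$. By
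\eqref{e:bad} we have $b\in J_a$. Hence $[a,b]\subseteq J_a$ and $J_b=\emptyset$.

Lemma \ref{l:res}(c), with $J=J_a$ and $J'=[a,b]$, now shows that $\bv^a([a,b])\,\bv^b$ is an
$\ell$-weight of $V_q(\bv^a\bv^b)$. Its only factor at the node $b$ is $A^{-1}_{b,r_b-1}$. But
$\bv^a\bv^b$ is a chain with last factor $Y_{b,t_b}$, so Lemma \ref{l:A}(a) requires the factor
$A^{-1}_{b,t_b+1}$. This is a contradiction.
\end{proof}

\begin{lem}\label{l:coh}
An $\ell$-weight of $W(\bo)_\nu$ which is not bad has the same multiplicity in $V_q(\bo)$ as in
$W(\bo)$.
\end{lem}

\begin{proof}
Let $V_q(\bg)$ be a composition factor of $W(\bo)$, other than $V_q(\bo)$, which has $\nu$ as a
weight. It suffices to show that $\bg$ is bad, because then all $\ell$-weights of $V_q(\bg)$ are bad
by (Q2).

By Lemma \ref{l:triples}, $\bg=\bo(\mathbf J)$ for some $\mathbf J\in\J$. By \eqref{e:full} with $j=k$,
$\bg$ involves $k$, say $k\in J_a$. If $a\neq k$, let $s=k$. If $a=k$, let $s$ be a node of $J_k$
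farthest from $k$. In both cases, the factor of $\bg$ at the node $s$ contributes $Y_{s,u}^{-1}$,
where
\[
 u=t_a+2+d(a,s)>t_k .
\]
We check that the factor at a neighbor $i$ of $s$ cannot cancel it. If $i\in J_a$, then
$d(a,i)=d(a,s)-1$ by the choice of $s$, and the factor at $i$ contributes $Y_{s,u-2}$. If $i\in J_x$
with $x\ne a$, then $a=k$ and $d(k,i)=d(k,s)+1$. By \eqref{e:link} for the link $k\to x$, the factor at
$i$ then contributes $Y_{s,u'}$ with
\[
 u'=t_x+1+d(x,i)\ \ge\ t_k+3+d(k,x)+d(x,i)\ \ge\ t_k+3+d(k,i)\ >\ u .
\]
Since $\bg$ is dominant, $Y_{s,u}$ must therefore be a factor of $\bo$. As $u>t_k$, this forces
$s\in\{l,m\}$. So $a=k$ and $s\in J_k$, and $\bg$ is bad by \eqref{e:bad}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:dims}(b)]
The $\ell$-weights of $W(\bp)_\nu$ are indexed by the set $\J_0$ of triples with
$J_k\cup J_l\cup J_m=I$. For $\{a,b,c\}=\partial I$, let $\J_{ab}=\{\mathbf J\in\J_0:b\in J_a\}$. A triple
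in $\J_{ab}$ is determined by $J_c$, which is either empty or equal to $[c,j]$ with $j\in(i_*,c]$. So
$\#\J_{ab}=d(c,i_*)+1$, and in particular $\#\J_{km}=\#\J_{mk}$.

By \eqref{e:bad}, the bad $\ell$-weights of weight $\nu$ are indexed by $\J_{kl}\cup\J_{km}$ for $\bo$, and
by $\J_{kl}\cup\J_{mk}$ for $\bv$. The sets $\J_{kl}$ and $\J_{km}$ share the triple with $J_k=I$. The sets
$\J_{kl}$ and $\J_{mk}$ are disjoint, because $k\in J_m$ forces $J_k=\emptyset$. Lemmas \ref{l:inc} and
\ref{l:coh} therefore give
\begin{align*}
 \dim V_q(\bv)_\nu&\le\#\J_0-\#\J_{kl}-\#\J_{mk}\\
 &<\#\J_0-\#(\J_{kl}\cup\J_{km})\le\dim V_q(\bo)_\nu .\qedhere
\end{align*}
\end{proof}

\subsection{Proof of Theorem \ref{t:main}}

We no longer assume $I=I^\lambda$. Put $\delta_\eta=m_\eta(V_q(\bo))-m_\eta(V_q(\bv))$ for $\eta\in P^+$.
For every $\mu\in P$,
\begin{equation}\label{e:diff}
 \dim V_q(\bo)_\mu-\dim V_q(\bv)_\mu=\sum_{\eta\ge\mu}\delta_\eta\dim V_q(\eta)_\mu .
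\end{equation}
Suppose that $\delta_\mu<0$ for some $\mu\in P^+$, and that $\delta_\eta\le0$ for all $\eta>\mu$. Then
\eqref{e:diff} is negative at $\mu$, so $\mu\le\nu$ by Proposition \ref{p:dims}(a). But then
$\delta_\eta\le0$ for all $\eta\ge\nu$, and \eqref{e:diff} at $\nu$ contradicts
Proposition \ref{p:dims}(b). Hence $V_q(\bv)\le V_q(\bo)$. The two modules are inequivalent by
Proposition \ref{p:dims}(b), so $V_q(\bv)<V_q(\bo)$.

Finally, a monomial $\bv$ of weight $\lambda$ with the links in \eqref{e:normal} always exists. To obtain
one from $\bo$, keep $\bo^k\bo^l$ and replace each factor $Y_{i,r}$ of $\bo^m$ by $Y_{i,\,r_k+t_k-r}$. This
substitution fixes $\bo^k$, so it turns the link $k\to m$ into $m\to k$. Thus $V_q(\bo)$ is not a minimal
affinization.\qed

\begin{rem}
Conjecture 2.4.2 of \cite{mp} assumes only that $\supp(\lambda)\cap[i_*,k]$ has at most one element. If
\eqref{e:hyp} fails, then $\supp(\lambda)\subseteq I_k$. As observed in \cite{mp}, the minimal
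affinizations then have order 3 by \cite{cp:sl}, so a module of order 2 is not minimal.
Theorem \ref{t:main} thus completes the proof of the conjecture.
\end{rem}

\end{document}
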